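\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{A short proof of stable blowup for the five-dimensional Skyrme model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of McNulty's theorem that the co-rotational Skyrme model in $5+1$ dimensions has an open set of data which blow up at the self-similar rate. The original proof rests on a separate spectral analysis of the strong field limit by the quasi-solution method. We replace that analysis with one integration by parts, whose sign comes from the monotonicity of an explicit rational function. In the Yang--Mills variable the nonlinearity is rational, and a single contraction produces the solution together with its blowup time.
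\end{abstract}

\maketitle

\section{Introduction}
The Skyrme model for maps $\Psi:\R^{1+d}\to\mathbb S^d$ has the Lagrangian density
\[
\frac\alpha2\langle\partial_\mu\Psi,\partial^\mu\Psi\rangle
+\frac\beta4\Big(\langle\partial_\mu\Psi,\partial^\mu\Psi\rangle^2
-\langle\partial_\mu\Psi,\partial_\nu\Psi\rangle\langle\partial^\mu\Psi,\partial^\nu\Psi\rangle\Big).
\]
A co-rotational map is determined by its polar angle $\psi(t,r)$. For $d=5$ and $\alpha=\beta=1$, this angle obeys
\begin{equation}\label{skyrme}
(1+4q)(\psi_{tt}-\psi_{rr})-\frac4r(1+2q)\psi_r
+\frac{2\sin2\psi}{r^2}\big(1+\psi_t^2-\psi_r^2+3q\big)=0,
\qquad q:=\frac{\sin^2\psi}{r^2}.
\end{equation}

Skyrme \cite{S61} added the quartic term to the wave maps Lagrangian to stabilize particle-like fields in $d=3$. In that dimension wave maps can blow up \cite{S88}, whereas regular co-rotational Skyrme fields are global \cite{L21,GG18}. McNulty \cite{M24} proved that stable blowup occurs for $d=5$. We give a simpler proof of his theorem, including the linear stability theory that \cite{M24} takes from Chen, McNulty, and Sch\"orkhuber \cite{CMS23}. We quote only textbook facts about Sobolev spaces, the free wave equation, and semigroups.

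\subsection{The strong field limit}
For $\alpha=0$ and $0<\psi<\pi$, the equation of motion becomes
\[
Y[\psi]:=\psi_{tt}-\psi_{rr}-\frac2r\psi_r+\cot\psi\,(\psi_t^2-\psi_r^2)+\frac{3\sin2\psi}{2r^2}=0 .
\]
As found in \cite{CMS23}, and checked below, it has the self-similar solution
\[
\psi^T(t,r)=U\Big(\frac r{T-t}\Big),\qquad U(\rho)=2\arctan\frac{2\rho}{\sqrt{5-\rho^2}},
\]
in the cone $\mc C_T:=\{(t,r):0\le t<T,\ 0\le r\le T-t\}$. The profile $U$ is odd and smooth on $[-2,2]$, with $U'>0$ and $U(1)=\pi/2$.

\subsection{The main result}
We write $\Lambda=r\partial_r$ and regard functions of the radius as radial functions on balls $\B^7_R\subset\R^7$.

\begin{theorem}\label{main}
There are constants $\delta,C,\omega>0$ with the following property. Let $\lambda\in(0,\delta]$, and let $\psi_0,\psi_1$ be real radial functions such that $\mb a:=|\cdot|^{-1}(\psi_0,\psi_1)$ satisfies
\begin{equation}\label{small}
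\|\mb a\|_{H^6(\B^7_{2\delta})\times H^5(\B^7_{2\delta})}\le\delta/C .
\end{equation}
Then there is a unique $T\in[1-\delta,1+\delta]$ for which Equation \eqref{skyrme} has a solution $\psi\in C^2(\mc C_{\lambda T})$ with
\begin{equation}\label{data}
\psi(t,0)=0,\qquad \psi(0,r)=U(r/\lambda)+\psi_0(r),\qquad
\psi_t(0,r)=\lambda^{-1}(\Lambda U)(r/\lambda)+\psi_1(r)
\end{equation}
of the form
\[
\psi(t,r)=U\Big(\frac r{\lambda T-t}\Big)+\phi\Big(t,\frac r{\lambda T-t}\Big),
\]
where, for $0\le t<\lambda T$,
\begin{equation}\label{decay}
\big\||\cdot|^{-1}\phi(t,\cdot)\big\|_{H^5(\B^7)}
+\big\||\cdot|^{-1}\big((\lambda T-t)\partial_t+\Lambda\big)\phi(t,\cdot)\big\|_{H^4(\B^7)}
\le\delta\,(T-t/\lambda)^\omega .
\end{equation}
No other solution in $C^2(\mc C_{\lambda T})$ satisfies \eqref{data}. Both $T$ and $\psi$ depend Lipschitz continuously on $(\lambda,\mb a)$.
\end{theorem}

\begin{remark}[Lipschitz dependence]
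Since the cone varies, solutions are compared in similarity coordinates. Let $\boldsymbol\phi(\tau)$ be the pair of functions measured in \eqref{decay}, taken at $t=\lambda T(1-e^{-\tau})$. We prove
\begin{equation}\label{lipschitz}
|T-\tilde T|+\sup_{\tau\ge0}e^{\omega\tau}\|\boldsymbol\phi(\tau)-\tilde{\boldsymbol\phi}(\tau)\|_{H^5\times H^4}
\lesssim_\delta|\lambda-\tilde\lambda|+\|\mb a-\tilde{\mb a}\|_{H^6\times H^5}.
\end{equation}
\end{remark}

\begin{remark}[Comparison with the original statement]
Theorem \ref{main} contains \cite[Theorem 1.1]{M24}, which assumes the smaller bound $\lambda^{5/2}\delta/C$ in \eqref{small} and concludes with the larger bound $\delta(T-t)^\omega$ in \eqref{decay}. The factor $\lambda^{-1}$ in \eqref{data} comes from $\partial_t\psi^\lambda$. It is missing from the statement in \cite{M24}, but present in the proof given there.
\end{remark}

\subsubsection{Reformulation as a perturbed Yang--Mills equation}\label{reformulation}
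Suppose that $0<\psi<\pi$ for $r>0$, and set
\[
v:=\frac{1-\cos\psi}{r^2}.
\]
Then $q=v(2-r^2v)$, $\psi_t\sin\psi=r^2v_t$, and $\psi_r\sin\psi=r(2v+\Lambda v)$. With $\Delta=\partial_r^2+\frac6r\partial_r$, the chain rule gives
\[
\sin\psi\;Y[\psi]=\Big(\partial_t^2-\partial_r^2-\frac2r\partial_r\Big)(r^2v)+3q(1-r^2v)
=r^2\big(v_{tt}-\Delta v-9v^2+3r^2v^3\big).
\]
Equation \eqref{skyrme} can be rearranged as
\[
(1+4q)Y[\psi]=\frac2r\psi_r+\cot\psi\,(\psi_t^2-\psi_r^2)-\frac{\sin2\psi}{2r^2}.
\]
Multiplying by $r^{-2}q\sin\psi$, we find that it is equivalent to the radial wave equation on $\R^{1+7}$
\begin{equation}\label{veq}
v_{tt}-\Delta v=9v^2-3r^2v^3+\frac{G}{q(1+4q)},
\end{equation}
where
\begin{equation}\label{G}
\begin{aligned}
G&=r^{-2}\Big[2q(2v+\Lambda v)+(1-r^2v)\big(r^2v_t^2-(2v+\Lambda v)^2-q^2\big)\Big]\\
&=(1-r^2v)\big(v_t^2-|\nabla v|^2\big)+2v^2\Lambda v+v^3\big(8-5r^2v+r^4v^2\big).
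\end{aligned}
\end{equation}

Without its last term, Equation \eqref{veq} is the equivariant Yang--Mills equation in $5+1$ dimensions. The function $\psi^T$ corresponds to
\[
v^T=8/D,\qquad D:=5(T-t)^2+3r^2,
\]
which solves the Yang--Mills equation because $D_{tt}-\Delta D=-32$ and $D_t^2-D_r^2=20D-96r^2$.

\subsection{Discussion of related results}
\subsubsection{The Skyrme model}
Self-similar solutions of the strong field equation were first constructed by McNulty \cite{M20}, and the stability of $\psi^T$ for that equation is the main result of \cite{CMS23}. The idea that the wave maps terms are small and decaying in similarity coordinates is proposed in \cite{CMS23} and carried out in \cite{M24}; compare Donninger and Wallauch \cite{DW20}. We keep this idea, as well as the Lyapunov--Perron method used in those papers.

The link with Yang--Mills theory through $\cos\psi$ is also known. It appears for $d=3$ in work of Bizo\'n, Chmaj, and Tabor \cite{BCT99}. Jeong \cite{J26} describes it in every dimension, and writes the three-dimensional model with the variable $(1-\cos\psi)/r^2$ in his paper on soliton resolution.

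\subsubsection{Mode stability}
The solution $v^T$ is due to Bizo\'n \cite{B02}. Donninger \cite{D14} proved its nonlinear stability for the Yang--Mills equation, assuming that time translation gives the only unstable mode. Costin, Donninger, Glogi\'c, and Huang \cite{CDGH16} verified this assumption. They remove the symmetry mode by a supersymmetric factorization, derive a recurrence for the Taylor coefficients of a mode, and compare its solution with a fitted quasi-solution by means of explicit polynomial inequalities. The spectral analysis in \cite{CMS23} follows this method.

Proposition \ref{modes} below is thus known in substance, but its proof is new as far as we are aware. Our division by the symmetry mode is the usual ground state substitution, a close relative of the factorization in \cite{CDGH16}. Passing to an equation for a null derivative goes back to Laplace, and is familiar from the Chandrasekhar transformation for black holes; see \cite{DHR19}.

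\subsection{Outline of the proof}
The linearization of the Yang--Mills equation at $v^T$ is a free wave equation plus a potential. In similarity coordinates its generator is a compact perturbation of the generator of a decaying semigroup, so only eigenvalues matter. We divide a mode by $\partial_tv^T$ and take the two null derivatives of the quotient. An integral identity shows that both vanish unless the mode decays. This is done in Section \ref{first order}.

The right side of Equation \eqref{veq} is rational in $x$, $v$, and $\partial v$, and its denominator is positive near $v^T$. The nonlinear estimates therefore follow from the algebra property of Sobolev spaces. In Section \ref{existence} we use them to find the solution and $T$ by one contraction.

\subsection{Notation and conventions}
Let $\B^7=\B^7_1$ and $\mc H^k_R=H^k_{\rm rad}(\B^7_R)\times H^{k-1}_{\rm rad}(\B^7_R)$. We abbreviate $\mc H^k=\mc H^k_1$ and $\mc H=\mc H^5$. Implicit constants do not depend on $\delta$ unless indicated.

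For $k\ge4$, the space $H^k(\B^7_R)$ is a Banach algebra that embeds in $C^{k-4}(\overline{\B^7_R})$. For such $k$ and $0<\mu\le R'/R$ we have, with constants depending only on $k,R,R'$,
\begin{equation}\label{dilation}
\|f(\mu\,\cdot)\|_{H^k(\B^7_R)}\lesssim\|f\|_{L^\infty(\B^7_{R'})}+\mu^{k-7/2}\|\nabla^kf\|_{L^2(\B^7_{R'})}\lesssim\|f\|_{H^k(\B^7_{R'})}.
\end{equation}
Put $\mc R_\mu\mb f:=\big(\mu f_1(\mu\,\cdot),\mu^2f_2(\mu\,\cdot)\big)$. Since $\partial_\mu\mc R_\mu\mb f=\big((1+\Lambda)f_1,\mu(2+\Lambda)f_2\big)(\mu\,\cdot)$, it follows that
\begin{equation}\label{R}
\|\mc R_\mu\mb f\|_{\mc H^k_R}\lesssim\|\mb f\|_{\mc H^k_{R'}}\quad(k=5,6),
\qquad
\|\partial_\mu\mc R_\mu\mb f\|_{\mc H^5_R}\lesssim\|\mb f\|_{\mc H^6_{R'}} .
\end{equation}

\section{First-order formulation}\label{first order}
On $\mc C_{\lambda T}$ we use the coordinates and unknowns
\[
s=\lambda T-t=\lambda Te^{-\tau},\qquad \rho=r/s,\qquad
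\mb u=\rho^{-1}(\psi,s\psi_t),\qquad \mb v=(s^2v,s^3v_t).
\]
The two unknowns are related by
\[
\mb v=\Theta(\mb u):=\Big(\frac{1-\cos(\rho u_1)}{\rho^2},\ \frac{\sin(\rho u_1)}{\rho}\,u_2\Big).
\]
The self-similar solution $\psi^{\lambda T}$ becomes the static pair $\mb U=(U/\rho,U')$, and
\[
\mb V=(V_1,V_2):=\Theta(\mb U)=\Big(\frac8{5+3\rho^2},\ \frac{80}{(5+3\rho^2)^2}\Big),\qquad V_2=(2+\Lambda)V_1 .
\]
Moreover $\boldsymbol\phi=\mb u-\mb U$, and the initial conditions in \eqref{data} read
\begin{equation}\label{u0}
\mb u(0)=\mc R_T(\mb U+\mb f),\qquad \mb f:=\mc R_\lambda\mb a\in\mc H^6_2 .
\end{equation}

For $\Phi:=\mb v-\mb V$, Equation \eqref{veq} takes the form
\begin{equation}\label{system}
\partial_\tau\Phi=(\mb L_0+\mb L')\Phi+\mb N(\lambda^2T^2e^{-2\tau},\Phi).
\end{equation}
Here, with $W:=18V_1-9\rho^2V_1^2$,
\begin{gather*}
\mb L_0\Phi=\big(\Phi_2-(2+\Lambda)\Phi_1,\ \Delta\Phi_1-(3+\Lambda)\Phi_2\big),\qquad \mb L'\Phi=(0,W\Phi_1),\\
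\mb N(\varepsilon,\Phi)=\Big(0,\ 9(1-\rho^2V_1)\Phi_1^2-3\rho^2\Phi_1^3+\frac{\varepsilon\,G}{q(\varepsilon+4q)}\Big).
\end{gather*}
In $q$ and $G$, the arguments $(r,v,v_t)$ are now replaced by $(\rho,V_1+\Phi_1,V_2+\Phi_2)$.

\subsection{The linearized flow}
In the rest of this section functions are complex-valued. Given $\mb w\in\mc H^k$ with $k\in\{5,6\}$, extend it boundedly to $\R^7$, let $y$ be the free wave with these data, and set
\[
\mb S_0(\tau)\mb w:=(s^2y,s^3y_t)(1-s,s\,\cdot)\big|_{\B^7},\qquad s=e^{-\tau}.
\]
By finite speed of propagation this does not depend on the extension, and by scaling it is a strongly continuous semigroup on $\mc H^k$. The pair $(y,y_t)$ stays bounded in $H^k\times H^{k-1}$ for $0\le t\le1$, so \eqref{dilation} gives $\|\mb S_0(\tau)\|\lesssim e^{-2\tau}$. The generator on $\mc H$ acts as $\mb L_0$ in the sense of distributions, and its domain contains $\mc H^6$.

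The operator $\mb L'$ is compact on $\mc H$ by Rellich's theorem, and bounded on $\mc H^6$. Thus $\mb L:=\mb L_0+\mb L'$ generates a strongly continuous semigroup $\mb S(\tau)$ on $\mc H$, which restricts to one on $\mc H^6$. In physical variables it is the flow of
\begin{equation}\label{linear}
y_{tt}-\Delta y=s^{-2}W(\rho)\,y,\qquad s=1-t,\quad\rho=r/s .
\end{equation}
Differentiating the Yang--Mills equation in time shows that
\[
y_0:=\partial_tv^1=s^{-3}V_2(\rho)
\]
is a positive solution of \eqref{linear}. Equivalently, $\mb L\mb g=\mb g$ for $\mb g:=\big(V_2,(3+\Lambda)V_2\big)$.

\subsection{Mode stability}
\begin{proposition}\label{modes}
The only eigenvalue of $\mb L$ with nonnegative real part is $1$. Its generalized eigenspace is spanned by $\mb g$.
\end{proposition}

\begin{proof}
Let $\Re z\ge0$ and $(\mb L-z)\mb w=\kappa\mb g$, where $\kappa=0$ unless $z=1$. It suffices to show that $\kappa=0$ and that $\mb w$ is a multiple of $\mb g$.

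\emph{Step 1: a first-order system.}
Since $w_1\in H^5_{\rm rad}(\B^7)$, the function $m:=w_1/V_2$ belongs to $C^1[0,1]\cap C^2(0,1]$. Let $y$ be the solution of \eqref{linear} that corresponds to $\mb S(\tau)\mb w=e^{z\tau}(\mb w+\kappa\tau\mb g)$. Then
\[
h:=y/y_0=s^{1-z}m(\rho)-\kappa\log s .
\]
As $y$ and $y_0$ both solve \eqref{linear}, we have $\partial_t(\gamma^2h_t)=\partial_r(\gamma^2h_r)$ with $\gamma:=r^3y_0=\rho^3V_2(\rho)$. In terms of $\partial_\pm=\partial_t\pm\partial_r$, this says
\begin{equation}\label{null}
\partial_-(\gamma\,\partial_+h)=-\partial_+\gamma\;\partial_-h,\qquad
\partial_+(\gamma\,\partial_-h)=-\partial_-\gamma\;\partial_+h .
\end{equation}
From $\partial_\pm s=-1$ and $\partial_\pm\rho=(\rho\pm1)/s$ we get
\[
\partial_\pm h=s^{-z}\big((z-1)m+(\rho\pm1)m'+\kappa\big).
\]
Hence $\gamma\,\partial_+h=s^{-z}A(\rho)$ and $\gamma\,\partial_-h=s^{-z}B(\rho)$, where $A,B\in C^1(0,1]$ are $O(\rho^3)$. Now \eqref{null} becomes
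\begin{equation}\label{AB}
(1-\rho)A'-zA=(1+\rho)pB,\qquad (1+\rho)B'+zB=(1-\rho)pA,
\end{equation}
with
\[
p:=\frac{\gamma'}\gamma=\frac3\rho-\frac{12\rho}{5+3\rho^2}=\frac{3(5-\rho^2)}{\rho(5+3\rho^2)}.
\]
In particular $A'=O(\rho^2)$ as $\rho\to0$. So the integrals below converge, and no boundary terms arise at $\rho=0$.

\emph{Step 2: an integral identity.}
The weight
\[
M:=\frac1{(1+\rho)^2p}=\frac13\cdot\frac\rho{(1+\rho)^2}\cdot\frac{5+3\rho^2}{5-\rho^2}
\]
satisfies $M>0$ and $M'>0$ on $(0,1)$, because its last two factors do. The first equation in \eqref{AB} says that $B=(1+\rho)M\big((1-\rho)A'-zA\big)$. Using the second equation and then this formula,
\begin{align*}
(B\bar A)'&=\frac{1-\rho}{1+\rho}\,p|A|^2+\frac B{1+\rho}\big((1+\rho)\bar A'-z\bar A\big)\\
&=M\Big[(1-\rho^2)p^2|A|^2+\big((1-\rho)A'-zA\big)\big((1+\rho)\bar A'-z\bar A\big)\Big]\\
&=M\Big[(1-\rho^2)\big(|A'|^2+p^2|A|^2\big)+z^2|A|^2-z\big(|A|^2\big)'-2iz\rho\Im(A\bar A')\Big].
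\end{align*}
Integrate over $(0,1)$, move the derivative from $|A|^2$ to $M$, and use $B(1)=-2zM(1)A(1)$. The result is
\[
I_2z^2+I_1z+I_0=0,
\]
where
\begin{gather*}
I_2=\int_0^1M|A|^2\,d\rho,\qquad I_0=\int_0^1(1-\rho^2)M\big(|A'|^2+p^2|A|^2\big)\,d\rho,\\
I_1=M(1)|A(1)|^2+\int_0^1M'|A|^2\,d\rho-2i\int_0^1\rho M\Im(A\bar A')\,d\rho .
\end{gather*}
If $A\not\equiv0$, then $I_0$, $I_2$, and $\Re I_1$ are positive. Hence $z\ne0$, and $I_2z+I_1+I_0/z$ has positive real part, a contradiction.

Thus $A\equiv0$, and $B\equiv0$ by \eqref{AB}. So $h$ is constant, which means that $\kappa=0$, that $m$ is constant, and that $(z-1)m=0$. Since $w_2=(2+z+\Lambda)w_1$, we conclude that $\mb w=m\mb g$.
\end{proof}

We combine this with the standard theorem on quasi-compact semigroups \cite[Section V.3]{EN00}. \emph{Let $L_0$ generate an exponentially decaying strongly continuous semigroup on a complex Banach space, let $L'$ be compact, and let $S$ be the semigroup generated by $L_0+L'$. Then the generalized eigenvectors of $L_0+L'$ with eigenvalues in $\{\Re z\ge0\}$ span a finite-dimensional space. There is a bounded projection $P$ onto this space, commuting with $S$, such that $\|S(\tau)(1-P)\|$ decays exponentially.}

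\begin{corollary}\label{linear decay}
There are $\omega\in(0,1]$ and a bounded projection $\mb P\mb w=\ell(\mb w)\mb g$ on $\mc H$, commuting with $\mb S$, such that $\ell(\mb g)=1$ and
\[
\mb S(\tau)\mb P=e^\tau\mb P,\qquad \|\mb S(\tau)(1-\mb P)\|\lesssim e^{-2\omega\tau}\qquad(\tau\ge0).
\]
\end{corollary}

The functional $\ell$ is real on real pairs, because $\mb P=\lim_{\tau\to\infty}e^{-\tau}\mb S(\tau)$.

\section{Existence of strong solutions}\label{existence}
From now on all functions are real, and $\delta>0$ is sufficiently small.

\subsection{Nonlinear estimates}
\begin{lemma}\label{N lemma}
There is an open neighborhood $\mc O$ of $(0,0)$ in $\R\times\mc H$ on which $q>0$ and on which $\mb N$ is smooth, both as a map $\mc O\to\mc H$ and as a map $\mc O\cap(\R\times\mc H^6)\to\mc H^6$. If $|\varepsilon|,|\tilde\varepsilon|,\|\Phi\|_{\mc H},\|\tilde\Phi\|_{\mc H}\le\delta$, then
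\begin{align}
\|\mb N(\varepsilon,\Phi)-\mb N(\tilde\varepsilon,\tilde\Phi)\|_{\mc H}&\lesssim\delta\|\Phi-\tilde\Phi\|_{\mc H}+|\varepsilon-\tilde\varepsilon|,\label{N lip}\\
\|\mb N(\varepsilon,\Phi)\|_{\mc H^6}&\lesssim1+\|\Phi\|_{\mc H^6}.\label{N tame}
\end{align}
\end{lemma}

\begin{proof}
At $\Phi=0$, the function $q=16(5-\rho^2)/(5+3\rho^2)^2$ is smooth and positive on $\overline{\B^7}$. The invertible elements of a Banach algebra form an open set on which inversion is smooth. Hence $[q(\varepsilon+4q)]^{-1}\in H^5$ depends smoothly on small $(\varepsilon,\Phi_1)\in\R\times H^5$. By \eqref{G}, everything else in $\mb N$ is a polynomial in $\Phi_1,\nabla\Phi_1,\Phi_2$ with smooth coefficients. This proves smoothness, and \eqref{N lip} follows because $D_\Phi\mb N(0,0)=0$. Finally, the Leibniz rule and the algebra property of $H^4$ give $\|fg\|_{H^5}\lesssim\|f\|_{H^5}\|g\|_{H^4}+\|f\|_{H^4}\|g\|_{H^5}$, which yields \eqref{N tame}.
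\end{proof}

The map $\Theta$ is given by everywhere convergent power series in $\rho^2,u_1,u_2$, so it is smooth on $\mc H$ and on $\mc H^6$. Its derivative at $\mb U$ is triangular, and both diagonal entries equal the smooth positive function $\rho^{-1}\sin U$. By the inverse function theorem, $\Theta$ is a bi-Lipschitz map between neighborhoods of $\mb U$ and $\mb V$ in $\mc H$.

We write $T=1+\theta$. The initial condition \eqref{u0} then becomes
\[
\Phi(0)=\theta\mb g+\mb d(\theta,\mb f),\qquad
\mb d(\theta,\mb f):=\Theta\big(\mc R_{1+\theta}(\mb U+\mb f)\big)-\mb V-\theta\mb g\in\mc H^6 .
\]

\begin{lemma}\label{d lemma}
We have $\mb d(0,0)=0$. If $|\theta|,|\tilde\theta|,\|\mb f\|_{\mc H^6_2},\|\tilde{\mb f}\|_{\mc H^6_2}\le\delta$, then
\[
\|\mb d(\theta,\mb f)-\mb d(\tilde\theta,\tilde{\mb f})\|_{\mc H}\lesssim\delta|\theta-\tilde\theta|+\|\mb f-\tilde{\mb f}\|_{\mc H^5_2}.
\]
\end{lemma}

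\begin{proof}
At $T=1$, the curve $\Theta(\mc R_T\mb U)=\big(T^2V_1(T\cdot),T^3V_2(T\cdot)\big)$ has value $\mb V$ and derivative $\mb g$. Hence $\mb d$ and $\partial_\theta\mb d$ vanish at $(0,0)$. By \eqref{R} and the smoothness of $\mb U$, both $\mc R_T(\mb U+\mb f)$ and its $T$-derivative differ in $\mc H$ by $O(\delta)$ from their values at $(T,\mb f)=(1,0)$. The chain rule gives $\|\partial_\theta\mb d\|_{\mc H}\lesssim\delta$. The Lipschitz bound in $\mb f$ follows from \eqref{R} with $k=5$.
\end{proof}

\subsection{The solution and its blowup time}
Let $\mc X$ be the Banach space of continuous $\Phi:[0,\infty)\to\mc H$ with $\|\Phi\|_{\mc X}:=\sup_{\tau\ge0}e^{\omega\tau}\|\Phi(\tau)\|_{\mc H}<\infty$.

\begin{proposition}\label{fixed point}
Let $\lambda\in(0,\delta]$ and $\|\mb f\|_{\mc H^6_2}\le\delta^2$. There is a pair $(\Phi,\theta)\in\mc X\times\R$ of norm $O(\delta^2)$ such that
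\[
\Phi\in C([0,\infty),\mc H^6)\cap C^1([0,\infty),\mc H)
\]
solves Equation \eqref{system} with $T=1+\theta$ and $\Phi(0)=\theta\mb g+\mb d(\theta,\mb f)$. This pair is a Lipschitz function of $(\lambda,\mb f)$ with respect to the norm of $\R\times\mc H^5_2$.
\end{proposition}

\begin{proof}
For $(\mb w,F)\in\mc H\times\mc X$, define $\mb K(\mb w,F)=(\Phi,\theta)$ by
\[
\theta=-\ell(\mb w)-\int_0^\infty e^{-\sigma}\ell\big(F(\sigma)\big)\,d\sigma,\qquad
\Phi(\tau)=\mb S(\tau)(\theta\mb g+\mb w)+\int_0^\tau\mb S(\tau-\sigma)F(\sigma)\,d\sigma .
\]
By Corollary \ref{linear decay},
\[
\Phi(\tau)=\mb S(\tau)(1-\mb P)\mb w+\int_0^\tau\mb S(\tau-\sigma)(1-\mb P)F(\sigma)\,d\sigma-\int_\tau^\infty e^{\tau-\sigma}\mb PF(\sigma)\,d\sigma,
\]
and each term is $O\big(e^{-\omega\tau}(\|\mb w\|_{\mc H}+\|F\|_{\mc X})\big)$. So $\mb K:\mc H\times\mc X\to\mc X\times\R$ is a bounded linear map.

For $Z=(\Phi,\theta)$ in the closed ball of radius $\delta$ in $\mc X\times\R$, put
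\[
\mb J_{\lambda,\mb f}(Z):=\mb K\Big(\mb d(\theta,\mb f),\ \tau\mapsto\mb N\big(\lambda^2(1+\theta)^2e^{-2\tau},\Phi(\tau)\big)\Big).
\]
Since $\mb N(0,0)=0$ and $\omega\le2$, Lemmas \ref{N lemma} and \ref{d lemma} give
\[
\|\mb J_{\lambda,\mb f}(0)\|\lesssim\delta^2,\qquad
\|\mb J_{\lambda,\mb f}(Z)-\mb J_{\tilde\lambda,\tilde{\mb f}}(\tilde Z)\|
\lesssim\delta\|Z-\tilde Z\|+|\lambda-\tilde\lambda|+\|\mb f-\tilde{\mb f}\|_{\mc H^5_2}.
\]
Thus $\mb J_{\lambda,\mb f}$ is a contraction of the ball. Its fixed point has norm $O(\delta^2)$ and is Lipschitz in $(\lambda,\mb f)$. By the definition of $\mb K$, it solves the Duhamel form of Equation \eqref{system} with the required data.

The extra regularity persists for the usual reason. Since $\Phi(0)\in\mc H^6$, local existence in $\mc H^6$ and uniqueness in $\mc H$ show that $\Phi\in C([0,\tau_*),\mc H^6)$ for a maximal $\tau_*>0$. If $\tau_*$ were finite, \eqref{N tame} and Gr\"onwall's inequality would bound $\Phi$ and $\mb N$ in $\mc H^6$ on $[0,\tau_*)$. The Duhamel formula would then give $\Phi\in C([0,\tau_*],\mc H^6)$, and we could continue past $\tau_*$. So $\tau_*=\infty$. As $\mb L:\mc H^6\to\mc H$ is bounded, $\Phi$ belongs to $C^1([0,\infty),\mc H)$ and solves Equation \eqref{system}.
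\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.}
Fix a small $\delta$ and let $\mb f=\mc R_\lambda\mb a$. By \eqref{R} with $R=2$ and $R'=2\delta$, we can choose $C=C(\delta)$ so that \eqref{small} implies $\|\mb f\|_{\mc H^6_2}\le\delta^2$ for every $\lambda\in(0,\delta]$. The same estimates show that $(\lambda,\mb a)\mapsto\mb f\in\mc H^5_2$ is Lipschitz. Take $(\Phi,\theta)$ from Proposition \ref{fixed point} and set
\[
T=1+\theta,\qquad\mb v=\mb V+\Phi,\qquad\mb u=\Theta^{-1}(\mb v).
\]

Since $\mc H^6\subset C^2\times C^1$ and $\mc H\subset C^1\times C^0$, the function $v=s^{-2}v_1$ is a $C^2$ solution of Equation \eqref{veq} on $\mc C_{\lambda T}$, with $v_t=s^{-3}v_2$. It satisfies $q>0$, that is, $v>0$ and $r^2v<2$. Put $\psi:=\rho u_1$. Because $u_1$ is uniformly close to $U/\rho$, we have $0<\psi<\pi$ for $r>0$. The first component of $\Theta(\mb u)=\mb v$ therefore says that
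\[
\psi=2\arcsin\big(r\sqrt{v/2}\,\big)\in C^2(\mc C_{\lambda T}),
\]
and the second says that $u_2=s\psi_t/\rho$. By Section \ref{reformulation}, $\psi$ solves Equation \eqref{skyrme}. Local injectivity of $\Theta$ gives \eqref{u0}, and hence \eqref{data}.

Finally, $\boldsymbol\phi=\Theta^{-1}(\mb V+\Phi)-\mb U$, and $\Theta^{-1}$ is Lipschitz. Proposition \ref{fixed point} thus yields \eqref{lipschitz} and
\[
\|\boldsymbol\phi(\tau)\|_{\mc H}\lesssim\delta^2e^{-\omega\tau}=\delta^2T^{-\omega}(T-t/\lambda)^\omega ,
\]
which implies \eqref{decay} for small $\delta$.

\emph{Uniqueness.}
Let $\tilde T\in[1-\delta,1+\delta]$, and let $\tilde\psi\in C^2(\mc C_{\lambda\tilde T})$ satisfy \eqref{skyrme} and \eqref{data}. We compare $\psi$ and $\tilde\psi$ on $\mc C_{t_1}$, where $t_1=\lambda\min(T,\tilde T)$. Since $\tilde\psi(t,0)=0$, the functions $\tilde\psi/r$ and $\tilde v=(1-\cos\tilde\psi)/r^2$ are $C^1$ up to $r=0$.

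Suppose that the Cauchy data of $\psi$ and $\tilde\psi$ agree at a time $t_0<t_1$. By continuity, $\tilde\psi/r>0$ and $\tilde\psi<\pi$ for a short time after $t_0$. During that time $\tilde v$ solves Equation \eqref{veq} for $r>0$, with $q$ bounded away from zero. The difference $y=\tilde v-v$ then obeys $|y_{tt}-\Delta y|\le C'(|y|+|y_t|+|y_r|)$ for some constant $C'$. By the energy inequality on cones and Gr\"onwall's inequality,
\[
\int_0^{t_1-t}\big(y^2+y_t^2+y_r^2\big)\,r^6\,dr
\]
remains zero. A continuity argument gives $\tilde\psi=\psi$ on $\mc C_{t_1}$. Taking $\tilde T=T$ proves the uniqueness of $\psi$.

By \eqref{decay}, $(\lambda T-t)\psi_r(t,0)\to U'(0)\neq0$ as $t\to\lambda T$. So $\lambda T$ is the first time at which $\psi_r(t,0)$ becomes unbounded. If $\tilde\psi$ satisfies \eqref{decay} with $\tilde T$, the same is true of $\lambda\tilde T$ and $\tilde\psi$. Since the two solutions agree on $\mc C_{t_1}$, this forces $\tilde T=T$.
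\end{proof}

\end{document}
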